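\documentclass[a4paper, 10pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gldim}{gldim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pgap}{\vspace{5pt}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{A short proof of the non-commutative Bertini theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generic smoothness and Bertini theorems for
non-commutative resolutions, due to Rennemo, Segal and Van den Bergh.
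The point is that in characteristic zero every simple module over a general
fibre lifts to a module which is flat over the base.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero. A morphism out of a smooth $k$-variety
has smooth general fibres, and applying this to the universal hyperplane section
gives Bertini's theorem. Rennemo, Segal and Van den Bergh \cite{RSV} showed that
both statements hold with non-commutative resolutions in place of smooth
varieties. In this note we prove their results by a more direct argument.

We begin with the definitions.

\begin{defn}[\cite{VdB, SpVdB, RSV}]
A \emph{non-commutative resolution} (NCR) of a normal Noetherian domain $S$ is an
algebra $A=\End_S(M)$, with $M\neq 0$ finitely generated and reflexive, such that
$\gldim A<\infty$. It is \emph{crepant} if $S$ is Gorenstein and $A$ is maximal
Cohen--Macaulay over $S$.

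A (crepant) NCR of a normal variety is a coherent sheaf of algebras which gives a
(crepant) NCR on every affine open subset.
\end{defn}

Fibres can be disconnected or empty, so on a finite disjoint union of normal
varieties we read this definition one component at a time. For a prime $p$ of a
domain $R$ we write $k(p)$ for the residue field and $(-)_{k(p)}$ for
$-\otimes_R k(p)$. A statement holds for \emph{general} $p$ if it holds at all
points, closed or not, of a non-empty open subset of $\Spec R$.

The main theorem is non-commutative generic smoothness.

\begin{thm}[{\cite[Thm.~1.3]{RSV}}]\label{thm.smooth}
Let $R$ be a finitely generated domain over $k$, let $S$ be a normal domain which
is a finitely generated $R$-algebra, and let $A$ be an NCR of $S$. Then
$A_{k(p)}$ is an NCR of $S_{k(p)}$ for general $p\in\Spec R$. If $A$ is crepant,
so is the general $A_{k(p)}$.
\end{thm}

The difficulty is to show that $A_{k(p)}$ has finite global dimension. The proof
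in \cite{RSV} passes to the geometric generic fibre, where a result of Stafford
and Van den Bergh on tensor products of polynomial identity algebras
\cite[Lem.~4.2]{StVdB} shows that the diagonal bimodule is perfect. This property
is then descended to the generic fibre, spread out over an open set, and
specialized. (Perfectness over the generic fibre is also a special case of a later
theorem of Elagin, Lunts and Schn\"urer \cite[Thm.~5.1]{ELS}.)

Our proof uses no bimodules, polynomial identities or algebraic closures, and no
results on the behaviour of global dimension under field extensions. We show that
a simple module over a general fibre lifts to an $R$-flat $A$-module; a projective
resolution of the lift then restricts to one of the simple module. The lift comes
from applying ordinary generic smoothness once, to a commutative ring of matrix
coefficients.
\pgap

As in \cite{RSV}, an affine and a projective Bertini theorem follow.

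\begin{thm}[{\cite[Thm.~1.4]{RSV}}]\label{thm.affine}
Let $A$ be an NCR of a finitely generated normal domain $S$ over $k$, and let
$V\subset S$ be a finite-dimensional subspace containing $1$. Then $A/fA$ is an
NCR of $S/fS$ for general $f\in V$. If $A$ is crepant, so is the general $A/fA$.
\end{thm}

In \cite{RSV} the finite generation of $S$ is assumed in the proof rather than in
the statement. It cannot be omitted; see Remark \ref{rem.fg}.

\begin{thm}[{\cite[Thm.~1.5]{RSV}}]\label{thm.proj}
Let $A$ be an NCR of a normal $k$-variety $X$, and let $\phi\colon X\to\PP^n$ be a
morphism. For a general hyperplane $H$, the restriction $A_H$ of $A$ to
$X_H=X\times_{\PP^n}H$ is an NCR of $X_H$. If $A$ is crepant, so is the general
$A_H$.
\end{thm}

\section{Proof of theorems}\label{sec.proofs}

We first treat global dimension, in the full generality of
\cite[Prop.~2.1]{RSV}. Modules are left modules, and a \emph{finite} algebra is one
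which is finitely generated as a module.

\begin{prop}\label{prop.main}
Let $R$ be a Noetherian domain with fraction field of characteristic zero, $S$ a
finitely generated commutative $R$-algebra, and $A$ a finite $S$-algebra. For
general $p\in \Spec R$ the following hold.
\begin{enumerate}
\item Every simple $A_{k(p)}$-module \emph{lifts}: it is isomorphic to $W_{k(p)}$
for some $A$-module $W$ which is flat over $R$.
\item $\gldim A_{k(p)}\le \gldim A$.
\end{enumerate}
\end{prop}

The lift $W$ need not be finitely generated. The nearest relative of (1) that we
know is Thiel's theorem \cite{Thiel}, extending work of Geck, that decomposition
maps are generically trivial when $A$ is finite and free over $R$ with split
generic fibre. Homological consequences of lifting are studied in \cite{ADS}.
Collecting many representations into a single one over a product of fields, as we
do below, is a device going back to Amitsur \cite{Amitsur}, and the reduction to
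simple modules also underlies \cite[Lem.~4.2]{StVdB}.

\begin{proof}[Proof of Proposition \ref{prop.main}]
The three standard facts that we quote are recalled in Section \ref{sec.lemmas}.

(1) Say $A$ is generated by $N$ elements as an $S$-module. A simple
$A_{k(p)}$-module is cyclic, and by Nakayama's lemma it is killed by a maximal
ideal of $S_{k(p)}$. So it is a vector space of dimension at most $N$ over a
residue field of $S_{k(p)}$, and $A$ acts linearly on it.

Suppose the claim is false. Then for each $p$ in a dense subset
$\Sigma\subset\Spec R$ we can choose a simple $A_{k(p)}$-module which does not
lift, and write it as $F_p^{n_p}$, with $F_p$ a field containing $k(p)$ and
$1\le n_p\le N$. Since $\Spec R$ is irreducible, we may pass to a smaller dense
subset on which $n_p=n$ is constant. Together these modules give a homomorphism of
$R$-algebras
\[
\rho\colon A\longrightarrow \Mat_n\Big(\prod_{p\in\Sigma}F_p\Big).
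\]
Choose finitely many $R$-algebra generators $a_i$ of $A$, and let
$T\subset\prod F_p$ be the $R$-subalgebra generated by the entries of the
$\rho(a_i)$, so that $\rho(A)\subset\Mat_n(T)$. The algebra $T$ is finitely
generated and reduced, and $R\to T$ is injective because $\Sigma$ is dense.

Let $0\ne g\in T$ be the element given by generic smoothness
(Lemma \ref{lem.smooth}). Choose $p\in\Sigma$ at which $g$ has a non-zero
coordinate, and put $q=\ker(T\to F_p)$. This prime lies over $p$ and does not
contain $g$, so the lemma provides a $T$-algebra $E$, flat over $R$, with
$E_{k(p)}=k(q)$. Let $A$ act on $W=E^n$ through $\rho$. Then
\[
W_{k(p)}=k(q)^n\subset F_p^n
\]
is a non-zero $A_{k(p)}$-submodule of a simple module, so it is the whole of
$F_p^n$. Thus $F_p^n$ lifts, a contradiction.

(2) We may suppose that $d=\gldim A$ is finite. Inverting an element of $R$ does
not increase global dimension, so by generic freeness (Lemma \ref{lem.free}) we
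may also suppose that $A$ is flat over $R$. Let $p$ be general. By (1), any simple
$A_{k(p)}$-module has a lift $W$. A projective resolution
\[
0\to P_d\to\cdots\to P_0\to W\to 0
\]
over $A$ is a bounded exact complex of flat $R$-modules, so it stays exact on
tensoring with $k(p)$. Hence every simple $A_{k(p)}$-module has projective
dimension at most $d$, and $\gldim A_{k(p)}\le d$ by Lemma \ref{lem.simples}.
\end{proof}

The rest of Theorem \ref{thm.smooth} is classical commutative algebra, for which
we include a proof. The treatment of $\End$ follows \cite[Lem.~2.3]{RSV}.

\begin{lem}\label{lem.fibres}
Let $R$, $S$ and $A=\End_S(M)$ be as in Theorem \ref{thm.smooth}, and write a bar
for $(-)_{k(p)}$. For general $p$ the ring $\bar S$ is normal, $\bar M$ is a
reflexive $\bar S$-module with full support, and $\bar A=\End_{\bar S}(\bar M)$.
If $A$ is crepant, then for general $p$ the ring $\bar S$ is Gorenstein and
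$\bar A$ is maximal Cohen--Macaulay over it.
\end{lem}

\begin{proof}
A given finite exact sequence of finitely generated $S$-modules stays exact on a
general fibre, since by Lemma \ref{lem.free} we can make all its terms and
cokernels flat over $R$. Given finitely generated $S$-modules $P$ and $Q$, apply
this to the sequence $0\to\Hom_S(P,Q)\to Q^a\to Q^b$ coming from a presentation of
$P$. We find that
\begin{equation}\label{eq.hom}
\overline{\Hom_S(P,Q)}=\Hom_{\bar S}(\bar P,\bar Q)\qquad\text{for general }p.
\end{equation}
The pairs $(M,M)$, $(M,S)$ and $(M^\vee,S)$ show that $\bar A=\End_{\bar S}(\bar M)$
and that $\bar M$ is reflexive. It has full support because $M$ does, by
Nakayama's lemma.

Let $K$ be the fraction field of $R$, and let $J\subset S$ define the closed set
where $S$ is not smooth over $R$. As $K$ has characteristic zero, $J_K$ defines
the singular locus of the normal ring $S_K$, so it has grade at least $2$ (we allow
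the unit ideal). Equivalently, $S\to\Hom_S(J,S)$ becomes bijective over $K$, and
hence after inverting some non-zero element of $R$. For general $p$, therefore,
$\bar J$ is an ideal of $\bar S$ and $\bar S=\Hom_{\bar S}(\bar J,\bar S)$ by
\eqref{eq.hom}. So $\bar S$ has depth at least $2$ at the primes containing
$\bar J$, and it is regular at all the others. By Serre's criterion it is normal.

Finally, for general $p$ the ring $R_p$ is regular, and $S_p$ and $A_p$ are flat
over it. At any prime $q$ of $S$ over $p$, a regular system of parameters of $R_p$
is then a regular sequence on $S_q$ and $A_q$, with quotients $\bar S_q$ and
$\bar A_q$. The Gorenstein and maximal Cohen--Macaulay properties pass to such
quotients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.smooth}]
Proposition \ref{prop.main}(2) gives finite global dimension, and
Lemma \ref{lem.fibres} gives the other conditions.
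\end{proof}

We deduce the two Bertini theorems in the same way as \cite{RSV}.

\begin{proof}[Proof of Theorem \ref{thm.affine}]
Choose a basis $1,f_1,\dots,f_n$ of $V$. The algebra $A[x_1,\dots,x_n]$ has finite
global dimension by Hilbert's syzygy theorem, so it is an NCR of
$S[x_1,\dots,x_n]$, crepant if $A$ is. Make both into algebras over
$R=k[x_0,\dots,x_n]$ by sending $x_0$ to $-\sum_{i\ge1}x_if_i$. Their fibres at a
$k$-point $(c_0,\dots,c_n)$ are $A/fA$ and $S/fS$, where
$f=c_0+\sum_{i\ge 1} c_if_i$. Now apply Theorem \ref{thm.smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.proj}]
Cover $X$ by finitely many affine open sets $U$, each mapping into a standard
chart $\{z_i\ne0\}$ of $\PP^n$. If $H=\{\sum c_jz_j=0\}$, then $X_H\cap U$ is cut
out by $\sum c_j\phi^*(z_j/z_i)$. The span of the functions $\phi^*(z_j/z_i)$
contains $1$, so Theorem \ref{thm.affine} shows that for general $H$ the sheaf
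$A_H$ gives an NCR on every $X_H\cap U$, crepant if $A$ is. By
Lemma \ref{lem.local} this is enough.
\end{proof}

\begin{rem}\label{rem.fg}
Theorem \ref{thm.affine} fails if $S$ is only assumed Noetherian. Let
$F=\CC(t)(\sqrt{t-1},\sqrt{t-2},\dots)$. For each integer $i\ge1$ embed $F$ in
$\CC((z))$ with $t\mapsto i+z^2$, and let $O_i$ be the preimage of $\CC[[z]]$. A
non-zero element of $F$ is algebraic over $\CC(t)$, so it is a unit in almost all
$O_i$, and $S=\bigcap O_i$ is a Krull domain. It contains the integral closure of
$\CC[t]$ in $F$, so it is also Pr\"ufer, hence Dedekind, and it is an NCR of
itself. But $\sqrt{t-i}$ is a non-unit of $S$, so $S/(t-i)$ is not reduced, and the
lines $\CC\cdot(t-i)$ are dense in $V=\langle 1,t\rangle$.
\end{rem}

\section{Technical lemmas}\label{sec.lemmas}

Everything in this section is standard. The first three lemmas are the facts quoted
in the proof of Proposition \ref{prop.main}. The last is needed only to globalize
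in Theorem \ref{thm.proj}.

\begin{lem}[Generic freeness, {\cite[Thm.~14.4]{Eisenbud}}]\label{lem.free}
If $S$ is a finitely generated commutative algebra over a Noetherian domain $R$,
and $P$ is a finitely generated $S$-module, then $P[1/f]$ is free over $R[1/f]$ for
some $0\neq f\in R$.
\end{lem}

We use commutative generic smoothness in the following form: through a general
point of the source there is a slice transverse to the fibre.

\begin{lem}\label{lem.smooth}
Let $R$ be a Noetherian domain with fraction field of characteristic zero, and let
$T\supset R$ be a reduced, finitely generated commutative $R$-algebra. There is a
non-zero $g\in T$ with the following property. For every prime $q\not\ni g$ of $T$,
with $p=q\cap R$, there is a $T$-algebra $E$ which is flat over $R$ and satisfies
$E_{k(p)}\cong k(q)$ as $T$-algebras.
\end{lem}

\begin{proof}
The finitely many minimal primes of $T$ intersect in zero, so one of them meets $R$
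in zero. Inverting an element which lies in all the others but not in this one, we
obtain a domain containing $R$. An injective finite type map of domains is smooth
at the generic point if the extension of fraction fields is separable
\cite[Tag 07ND]{Stacks}, as it is in characteristic zero. So $T[1/g]$ is smooth over
$R$ for some $g\ne0$.

If $g\notin q$, then $T_q$ is flat over $R_p$ and $T_q/pT_q$ is regular. Lift a
regular system of parameters of the latter to $x_1,\dots,x_r\in T_q$ and put
$E=T_q/(x_1,\dots,x_r)$, so that $E_{k(p)}=k(q)$. For a flat local map of Noetherian
local rings, the quotient by a sequence which is regular on the closed fibre is
again flat \cite[Cor.~to Thm.~22.5]{Matsumura}. So $E$ is flat over $R$.
\end{proof}

The next fact can be found in \cite[Ch.~III, \S6]{Bass}, and in greater generality
in \cite[Thm.~8]{Rainwater}. The proof is short enough to include.

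\begin{lem}\label{lem.simples}
Let $B$ be a finite algebra over a commutative Noetherian ring $C$. If all simple
$B$-modules have projective dimension at most $d$, then $\gldim B\le d$.
\end{lem}

\begin{proof}
As $B$ is Noetherian, it suffices to show that $\Ext_B^{>d}(P,Q)=0$ for finitely
generated $P$ and $Q$. Fix $Q$, and suppose that $P$ is a counterexample whose
annihilator $I\subset C$ is maximal among those of counterexamples. Take $i>d$ with
$G=\Ext^i_B(P,Q)\neq0$. This is a finitely generated $C/I$-module, so $mG\ne G$ for
some maximal ideal $m\supset I$. By hypothesis $P$ cannot have finite length, so
there is an $x\in m\setminus I$. The kernel and cokernel of $x\colon P\to P$ are
killed by $I+(x)$, so they are not counterexamples. Hence both maps
\[
\Ext^i_B(P,Q)\to\Ext^i_B(xP,Q)\to\Ext^i_B(P,Q)
\]
induced by $P\twoheadrightarrow xP\hookrightarrow P$ are surjective. This says that
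$xG=G$, a contradiction.
\end{proof}

\begin{lem}\label{lem.local}
A coherent sheaf of algebras on a normal variety is a (crepant) NCR if it gives a
(crepant) NCR on each member of one finite affine open cover.
\end{lem}

\begin{proof}
Let $B$ be the algebra of sections over a non-empty affine open set $\Spec C$. Each
$B_q$ is a localization of one of finitely many NCRs. So $B$ is reflexive over $C$,
the number $\gldim B=\sup_q\gldim B_q$ is finite, and there is an $r\geq 1$ with
$B_q\cong\Mat_r(C_q)$ for all $q$ of height at most $1$. In particular $B$ acts on
$F^r$, where $F$ is the fraction field of $C$. Take $0\neq v\in F^r$ and let $M$ be
the $C$-double dual of $Bv$, a reflexive module of rank $r$ on which $B$ acts. In
height at most $1$, Morita equivalence identifies $M_q$ with the standard module
$C_q^r$. Thus $B\to\End_C(M)$ is a map of reflexive modules which is bijective in
codimension $1$, and so it is bijective. The conditions for crepancy are local.
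\end{proof}

\end{document}
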